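\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{ithm}{Theorem}[section]
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{irmk}[ithm]{Remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\Mbar}{\overline{M}}
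\newcommand{\semis}{\mathrm{ss}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}

\title{Weight elimination via Wach modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Le, Le Hung and Levin that, for a definite unitary group, the modular Serre weights of a generic mod $p$ Galois representation lie in Herzig's set. The only input from integral $p$-adic Hodge theory is the classical theory of Wach modules. The constraint that we need on reductions of crystalline representations, first proved by Bhatt, Gee and Kisin with prismatic methods, is obtained by counting the eigenvalues of one operator in two ways.
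\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a prime $p$. Serre's conjecture \cite{Serre} attaches to an odd irreducible two-dimensional mod $p$ representation of $\Gal(\overline{\Q}/\Q)$ a weight in which it should be modular, and this weight is read off from inertia at $p$. For larger groups the single integer gives way to a set of \emph{Serre weights}, which are irreducible mod $p$ representations of a finite group of Lie type. Such sets were proposed by Buzzard, Diamond and Jarvis \cite{BDJ} for Hilbert modular forms, and by Herzig \cite{Her} for tame $n$-dimensional representations (see also \cite{GHS}).

One half of Herzig's conjecture, known as weight elimination, says that no weight outside the predicted set is modular. Le, Le Hung and Levin \cite{LLL} proved this half for generic representations, and Bhatt, Gee and Kisin \cite{BGK} have recently found a second proof. Here we give a third, which needs much less machinery than either.

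The setting is that of \cite{LLL}. Thus $F$ is a CM field with maximal totally real subfield $F^+\neq\Q$, the prime $p$ is unramified in $F$, and each place $v\mid p$ of $F^+$ splits in $F$. We choose $\tilde v\mid v$ and write $k_v$ for its residue field. Automorphic forms are taken on a unitary group $G_{/F^+}$ in $n\geq 2$ variables which is compact at infinity and split above $p$. For $\rbar:G_F\to\GL_n(\Fpbar)$ we put $\rhobar_v=\rbar|_{G_{F_{\tilde v}}}$. Genericity and Herzig's set $W^?$ are recalled in \S\ref{sec:types}, and modularity in \S\ref{sec:global}.

\begin{ithm}\label{thm:main}
Let $\rbar:G_F\to\GL_n(\Fpbar)$ be irreducible and modular of weight $\bigotimes_{v\mid p}V_v$, where $V_v$ is a Serre weight of $\GL_n(k_v)$. Then $V_v\in W^?(\rhobar_v^{\semis})$ for every $v\mid p$ such that $\rhobar_v$ is $(2n-2)$-generic.
\end{ithm}

\begin{irmk}
\begin{enumerate}
\item This contains the main theorem \cite[Theorem 1.1]{LLL}, in which every $\rhobar_v$ is assumed $(6n-2)$-generic. That bound was already lowered to $2n+1$ in \cite{LLLM}, and an explicit bound is also given in \cite{BGK}. Our concern is the proof rather than the constant.
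\item The further results of \cite{LLL}, on the modularity of obvious weights and on potentially crystalline lifts, are not considered here.
\end{enumerate}
\end{irmk}

If $\rbar$ is modular of a weight whose $v$-component has highest weight $\lambda$, then $\rhobar_v$ has a crystalline lift with Hodge--Tate weights $\lambda+\eta$, where $\eta=(n-1,\dots,1,0)$. These weights can be as far apart as $(n-1)p$, and the difficulty is to control the reduction in such a range. The restriction of $\rhobar_v^{\semis}$ to inertia can be written in many ways in terms of fundamental characters. We call each way a \emph{system of exponents} (Definition \ref{defn:exp}). The local statement is as follows, where $\uparrow$ is the linkage order (\S\ref{sec:order}).

\begin{ithm}\label{thm:local}
Let $p$ be odd, let $K/\Q_p$ be finite and unramified, and let $\rho:G_K\to\GL_n(\overline{\Z}_p)$ be crystalline with Hodge--Tate weights $(h_\sigma)_\sigma$. Then $\rhobar$ has a system of exponents $\nu$ such that $\nu_\sigma\uparrow h_\sigma$ for every embedding $\sigma$ of $K$.
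\end{ithm}

The proof in \cite{LLL} avoids crystalline lifts of large weight and uses tamely potentially crystalline lifts of weight $\eta$ instead. It rests on moduli of Kisin modules with descent data, on the local models of Pappas and Zhu and the coherence conjecture, on the combinatorics of the admissible set, and on a separate result of Enns \cite{Enns} for weights near the walls. Theorem \ref{thm:local} is due to Bhatt, Gee and Kisin \cite{BGK}, who prove it for all unramified groups and deduce weight elimination from it. They use prismatic $F$-crystals and the prismatization of $\Z_p$ to put a $\mu_p$-equivariant structure on mod $p$ Breuil--Kisin modules, and then study orbit closures in the $\mu_p$-fixed locus of the affine Grassmannian. For $\GL_n$ they also give a variant which uses the syntomification of $\Z_p$.

None of these tools is needed below. The Wach module of $\rho$ descends to a free module $N$ over a power series ring $\cO[\![t]\!]$, and the Galois action gives an operator $\nabla$ on $N$. If $M\subset N$ is the span of $\varphi(N)$, then $\nabla$ acts on $t^{-j}M/t^{1-j}M$ by a scalar congruent to $j$. For each integer $b$ we consider the multiplicity of $0$ as an eigenvalue of $\nabla$ on the finite-dimensional space
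\[
(t^b\Nbar+\Mbar)/\Mbar .
\]
Lifting to characteristic zero bounds this number above in terms of the Hodge--Tate weights. Taking leading terms for a valuation on $\Nbar[1/t]$ bounds it below in terms of a system of exponents. By an elementary lemma, the resulting inequalities imply Theorem \ref{thm:local}. A character computation then gives Theorem \ref{thm:main}. Apart from textbook material, the results that we quote are Berger's theorem on Wach modules (Theorem \ref{thm:wach}), two results from the 1980s on projective modules (Theorem \ref{thm:proj}), and the existence of Galois representations for $G$ (Theorem \ref{thm:gal}).

What is new here is the double count, and the surrounding ideas have the following sources. The route from crystalline lifts to $W^?$ through the order $\uparrow$ is that of \cite{GHS} and \cite{BGK}. Congruences between Hodge--Tate weights and the shape of Frobenius mod $p$ were found by Gee and Kisin, and related results were proved with Sen-type operators by Liu, by Gao and Liu \cite{GL} and by Pham; see the history in \cite[\S1]{BGK}. The descent to $\cO[\![t]\!]$ goes back to Fontaine \cite{Fon} and Wach \cite{Wach}, and $\nabla$ is a form of the Sen operator which Bhatt and Lurie \cite{BL} describe through the $q$-de Rham prism. Our passage to leading terms is an elementary version of the degeneration of Chen and Nie \cite{CN} that is used in \cite{BGK}. Finally, \S\ref{sec:comb} follows the method of Jantzen \cite{Jan}. It reproves, with an explicit constant, one inclusion in the generic description of $W^?$ from \cite{Her} and \cite[\S10.1]{GHS}.

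The paper is arranged as follows. Section \ref{sec:background} treats the order $\uparrow$ and recalls Serre weights and Wach modules. Section \ref{sec:local} proves Theorem \ref{thm:local}, and \S\ref{sec:main} deduces Theorem \ref{thm:main}.

\subsection{Notation and conventions}

The prime $p$ is odd; in Theorem \ref{thm:main} this is forced by genericity. Let $K/\Q_p$ be unramified of degree $f$, with residue field $k$ of order $q=p^f$, absolute Galois group $G_K$ and inertia group $I_K$. Let $E\subset\Qpbar$ be a finite extension of $\Q_p$, enlarged whenever necessary, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\F$. Teichm\"uller lifts are denoted by $[\,\cdot\,]$.

If $A$ is a finite product of finite fields of characteristic $p$, let $\cJ_A$ be the set of ring homomorphisms $A\to\Fpbar$. For $\kappa\in\cJ_A$, let $\kappa^+\in\cJ_A$ be the element with $(\kappa^+)^p=\kappa$. We identify $\cJ=\cJ_k$ with $\Hom(K,\Qpbar)$. For a finite extension $k'/k$, let $\omega_{k'}:I_K\to k'^{\times}$ send $g$ to the reduction of $g(\pi)/\pi$, where $\pi^{\#k'-1}=-p$. The characters $\kappa\circ\omega_{k'}$ with $\kappa\in\cJ_{k'}$ are the fundamental characters of niveau $[k':\F_p]$.

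Weights of $\GL_n$ are elements of $\Z^n$. The positive roots are the $\eps_i-\eps_j$ with $i<j$, and $w_0$ is the longest element of $S_n$. We put $\|x\|=\max_i x_i-\min_i x_i$. A weight $\lambda$ is \emph{restricted} if $0\leq\lambda_i-\lambda_{i+1}\leq p-1$ for all $i$, and \emph{$q$-restricted} if this holds with $q$ in place of $p$. It is \emph{$m$-deep} if $\langle\lambda+\eta,\alpha^\vee\rangle$ has distance greater than $m$ from $p\Z$ for every root $\alpha$.

The cyclotomic character has Hodge--Tate weight $1$. The $\sigma$-labelled Hodge--Tate weights of a representation are listed in decreasing order, so that they form a dominant weight $h_\sigma$.

\section{Background}\label{sec:background}

\subsection{The linkage order}\label{sec:order}

For a positive root $\alpha$ and $l\in\Z$, put $s_{\alpha,lp}(x)=x+(lp-\langle x,\alpha^\vee\rangle)\alpha$. The order $\uparrow$ on $\Z^n$ is generated by the relations
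\[
x\uparrow s_{\alpha,lp}(x)\qquad\text{when }\langle x,\alpha^\vee\rangle\leq lp .
\]
Thus $x\uparrow y$ here means $x-\eta\uparrow y-\eta$ in \cite[II.6.4]{RAGS}. Two successive reflections show that $x\uparrow x+p\alpha$. Reflections with $l=0$ show that $x$ lies below its dominant rearrangement. If $x\uparrow h$ with $x$ and $h$ dominant, then
\begin{equation}\label{eq:up}
\|x\|\leq\|h\|,\quad\text{and $x$ is congruent mod $p$ to a permutation of $h$.}
\end{equation}

For $x\in\Z^n$ and $b\in\Z$ define
\[
\Phi_x(b)=\#\{(i,j): 1\leq i\leq n,\ 1\leq j\leq x_i-b,\ p\mid j\}.
\]
Counting criteria like the following are familiar for the Bruhat order on affine permutations \cite[\S8.3]{BB}; see also the treatment of $\GL_n$ in \cite{BGK}. We give a direct proof.

\begin{lemma}\label{lem:count}
Let $x,h\in\Z^n$ with $h$ dominant. If $\Phi_x(b)\leq\Phi_h(b)$ for all $b$, with equality for $b\ll0$, then $x\uparrow h$.
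\end{lemma}

\begin{proof}
The function $c=\Phi_h-\Phi_x$ is nonnegative and finitely supported, and we use induction on $\sum_b c(b)$. Let $\delta(m)$ be the number of entries of $h$ equal to $m$, minus the same number for $x$. Since $\Phi_x(m-p)-\Phi_x(m)=\#\{i:x_i\geq m\}$, we have
\[
\delta(m)=\bigl(c(m+1)-c(m)\bigr)-\bigl(c(m+1-p)-c(m-p)\bigr).
\]
If $c=0$, then $x$ is a permutation of $h$ and we are done.

Otherwise let $a+1$ be the least integer at which $c$ is positive. Then $\delta(a)=c(a+1)>0$, so $a$ is an entry of $h$. Let $e$ be the least integer greater than $a$ with $c(e)=0$, and put $I=\{a+1,\dots,e-1\}$. Let $l_0\geq1$ be least such that $c(g+l_0p)=0$ for some $g\in I$, and fix such a $g$. If $\#I\geq p$ then $e-p\in I$, so $l_0=1$. Hence in all cases the sets $I+jp$ with $0\leq j<l_0$ are pairwise disjoint, and $c$ is positive on them. By telescoping,
\[
\sum_{m=g}^{e-1}\sum_{l=1}^{l_0}\delta(m+lp)=c(e+l_0p)-c(g+l_0p)-c(e)+c(g)\geq c(g)>0 .
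\]
So $h$ has an entry $m+lp$ with $m\in I$ and $1\leq l\leq l_0$.

Replace the entries $m+lp$ and $a$ of $h$ by $m$ and $a+lp$, and reorder to get a dominant weight $h'$. Directly from the definition, $\Phi_h-\Phi_{h'}$ is the sum of the indicator functions of the sets $\{a+1,\dots,m\}+jp$ with $0\leq j<l$. This function is nonzero and at most $c$, so $x\uparrow h'$ by induction.

Let $i<i'$ be the positions of the two new entries in $h'$, and put $\alpha=\eps_i-\eps_{i'}$. If $(h'_i,h'_{i'})=(a+lp,m)$, put $h''=s_{\alpha,lp}(h')$. If $(h'_i,h'_{i'})=(m,a+lp)$, put $h''=h'+lp\alpha$. In both cases $h'\uparrow h''$ and $h''$ is a permutation of $h$. Therefore $x\uparrow h$.
\end{proof}

\subsection{Tame representations and Serre weights}\label{sec:types}

Let $\rhobar:G_K\to\GL_n(\Fpbar)$ be continuous. Its Jordan--H\"older factors have the form $\Ind_{G_{K_s}}^{G_K}\chi_s$ for $s=1,\dots,\ell$. Here $K_s/K$ is unramified with residue field $k_s$, and $\chi_s|_{I_K}=\theta_s\circ\omega_{k_s}$ for a character $\theta_s:k_s^\times\to\Fpbar^\times$. By irreducibility, $\theta_s$ is \emph{primitive}: its $\Gal(k_s/k)$-conjugates are distinct. Put
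\[
A=\prod_s k_s,\qquad \theta=\prod_s\theta_s:A^\times\to\Fpbar^\times .
\]
Each $\sigma\in\cJ$ has exactly $n$ extensions $\kappa\in\cJ_A$, and we write $\kappa\mid\sigma$ for these.

\begin{defn}\label{defn:exp}
For $\nu=(\nu_\kappa)\in\Z^{\cJ_A}$, let $\nu_\sigma\in\Z^n$ be the dominant weight with entries $(\nu_\kappa)_{\kappa\mid\sigma}$. We call $\nu$ a \emph{system of exponents} for $\rhobar$ if $\theta=\prod_{\kappa\in\cJ_A}\kappa^{\nu_\kappa}$.
\end{defn}

\begin{defn}\label{defn:generic}
The representation $\rhobar$ is \emph{$m$-generic} if, for a fundamental character $\omega_d$ of some niveau $d$ divisible by $f$, we can write
\[
\rhobar^{\semis}|_{I_K}\cong\bigoplus_{i=1}^n\omega_d^{\sum_{j=0}^{d-1}a_{i,j}p^j}
\]
with integers $a_{i,j}$ such that $m<|a_{i,j}-a_{i',j}|<p-m$ for all $j$ and all $i\neq i'$.
\end{defn}

The condition does not depend on the choice of $\omega_d$, it persists when $d$ is replaced by a multiple, and it forces $p>2m$.

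\begin{rmk}
In \cite[\S2.2]{LLL} one asks that $\rhobar^{\semis}|_{I_K}\cong\overline{\tau}(s,\mu+\eta)$ with $\mu$ lying $m$-deep in the lowest alcove. By its definition, $\overline{\tau}(s,\mu+\eta)$ is a sum as above in which each $(a_{1,j},\dots,a_{n,j})$ is a permutation of a component of $\mu+\eta$. So a representation which is $m$-generic in that sense is $m$-generic in ours.
\end{rmk}

Let $L(\mu)$ be the simple algebraic representation of $\GL_n$ over $\Fpbar$ with highest weight $\mu$. The Serre weights of $\GL_n(k)$ are the representations $F(\lambda)=\bigotimes_{\sigma\in\cJ}L(\lambda_\sigma)\circ\sigma$ with all $\lambda_\sigma$ restricted. Such a weight is \emph{regular} if $\lambda_{\sigma,i}-\lambda_{\sigma,i+1}<p-1$ for all $\sigma$ and $i$.

A $k$-basis of $A$ realizes $A^\times$ as the group of $k$-points of a maximal torus $T$ of $\GL_{n/k}$. The Deligne--Lusztig character
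\[
V(\rhobar)=(-1)^{n-\ell}R_T^{[\theta]}
\]
is that of a genuine representation of $\GL_n(k)$, namely the parabolic induction of the cuspidal representations attached to the $[\theta_s]$. It is the representation attached to $\rhobar^{\semis}|_{I_K}$ in \cite[\S6]{Her} and \cite[\S9.2]{GHS}.

\begin{defn}[\cite{Her}, {\cite[Definition 9.2.5]{GHS}}]
The set $W^?(\rhobar^{\semis})$ is the image, under Herzig's operator $\cR$, of the set of Jordan--H\"older factors of the mod $p$ reduction $\overline{V}(\rhobar)$. We only apply $\cR$ to regular weights, on which it is given by
\[
\cR(F(\mu))=F(\lambda),\qquad \lambda_\sigma+\eta=w_0(\mu_\sigma-(p-1)\eta).
\]
\end{defn}

\subsection{Wach modules}

Here and in \S\ref{sec:nabla} we allow $n=1$. Identify $\Gamma=\Gal(K(\mu_{p^\infty})/K)$ with $\Z_p^\times$. The ring
\[
\cS=(\cO_K\otimes_{\Z_p}\cO)[\![X]\!]=\prod_{\sigma\in\cJ}\cO[\![X]\!]
\]
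has an $\cO$-linear endomorphism $\varphi$, which is the Frobenius on $\cO_K$ and sends $1+X$ to $(1+X)^p$. An element $a\in\Gamma$ acts by $1+X\mapsto(1+X)^a$, fixing the coefficients. Put $P=\varphi(X)/X$. Every $\cS$-module is the sum of its $\sigma$-components, and a $\varphi$-semilinear map sends the $\sigma$-component to the $\sigma^+$-component.

Let $D$ be Fontaine's exact functor from representations of $G_K$ on finitely generated $\cO$-modules to \'etale $(\varphi,\Gamma)$-modules over the $p$-adic completion of $\cS[1/X]$ \cite{Fon}. If $K'/K$ is finite and unramified, then $K$ and $K'$ have the same group $\Gamma$, and by Shapiro's lemma $D$ takes induction from $G_{K'}$ to restriction of scalars.

\begin{thm}[{\cite[Propositions II.1.1, III.4.2 and Th\'eor\`eme III.4.4]{Ber}}]\label{thm:wach}
Let $\rho:G_K\to\GL_n(\cO)$ be crystalline with nonnegative Hodge--Tate weights $(h_\sigma)$.
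\begin{enumerate}
\item There is a unique $\cS$-submodule $\bN\subset D(\rho^\vee)$, spanned by a basis of $D(\rho^\vee)$ and stable under $\varphi$ and $\Gamma$, such that $\Gamma$ acts trivially on $\bN/X\bN$ and a power of $P$ kills $\bN/\cS\varphi(\bN)$.
\item Filter $(\bN/X\bN)[1/p]$ by the images of the modules $\{x\in\bN[1/p]:\varphi(x)\in P^i\bN[1/p]\}$. Then it is isomorphic to the filtered module $D_{\mathrm{cris}}(\rho^\vee[1/p])$. In particular the jumps on its $\sigma$-component are the entries of $h_\sigma$.
\end{enumerate}
\end{thm}

The reference has $\Z_p$-coefficients. The action of $\cO$ comes from functoriality, and each component of $\bN$ is free over the regular ring $\cO[\![X]\!]$ because it is free over $\Z_p[\![X]\!]$. By uniqueness, the module attached to $\det\rho$ is $\bigwedge^n\bN$.

\section{Local results}\label{sec:local}

We prove Theorem \ref{thm:local} by comparing an upper bound (Proposition \ref{prop:upper}) and a lower bound (Proposition \ref{prop:lower}) for the same number. Genericity plays no role until \S\ref{sec:gen}.

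\subsection{The operator $\nabla$}\label{sec:nabla}

Let $\Delta=\mu_{p-1}\subset\Gamma$, let $\gamma=1+p\in\Gamma$, and put
\[
t=1+\sum_{a\in\Delta}(1+X)^a,\qquad u=t-p,\qquad R=\cO[\![t]\!].
\]

\begin{lemma}\label{lem:ring}
\begin{enumerate}
\item We have $t/P\in1+X\Z_p[\![X]\!]$. Moreover $\cO[\![X]\!]^\Delta=R$ and $\F(\!(X)\!)^\Delta=\F(\!(t)\!)$.
\item We have $R\cap X\cO[\![X]\!]=uR$, $\varphi(u)\in tuR$ and $(\gamma-1)R\subset tuR$.
\item For $j\in\Z$ we have $(\gamma-1)t^{-j}=u\,c_jt^{-j}$, where $c_j\in R$ and $c_j\equiv j\bmod(\varpi,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The series $t$ vanishes at the roots $X=\zeta_p-1$ of $P$, and both $t$ and $P$ have constant term $p$. This gives the first claim, so $t\equiv X^{p-1}\bmod(p,X^p)$. Hence $\cO[\![X]\!]$ is free of rank $\#\Delta$ over the normal ring $R$, and likewise in characteristic $p$. The invariants are then given by Galois theory.

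(2) Evaluating an element of $R$ at $X=0$ means setting $t=p$, and evaluating it at $X=\zeta_p-1$ means setting $t=0$. The substitution $\gamma$ fixes both points, and $\varphi$ sends both to $X=0$. So $\varphi(u)$ and all elements of $(\gamma-1)R$ vanish at $t=p$ and at $t=0$.

(3) By (2), $\gamma(t)=t(1+cu)$ with $c\in R$. Modulo $p$ we have $\gamma(X)=X+X^p+X^{p+1}$. So $\gamma(t)-t$ has lowest term $-X^{2p-2}$ modulo $p$, while $tu$ has lowest term $X^{2p-2}$. Thus $c\equiv-1$, and $c_j=((1+cu)^{-j}-1)/u\equiv-jc\equiv j$ modulo $(\varpi,t)$.
\end{proof}

Let $\rho$ and $\bN$ be as in Theorem \ref{thm:wach}. Since $\Delta$ acts trivially on $\bN/X\bN$, averaging a basis of $\bN$ over $\Delta$ gives a $\Delta$-invariant basis. So $N=\bN^\Delta$ is a sum of free $R$-modules $N_\sigma$ of rank $n$, and $N/uN=\bN/X\bN$. We may therefore define
\[
\nabla=\frac{\gamma-1}{u}:N\to N .
\]
This operator is $\cO$-linear and satisfies $\nabla(gx)=\nabla(g)x+\gamma(g)\nabla(x)$ for $g\in R$. By Lemma \ref{lem:ring}(3) it extends to $N[1/t]$ and preserves every $t^bN_\sigma$.

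Let $M_\sigma\subset N_{\sigma^+}$ be the $R$-span of $\varphi(N_\sigma)$. The quotient $N_{\sigma^+}/M_\sigma$ is killed by a power of $t$. As $\varphi$ commutes with $\gamma$, for $x\in N_\sigma$ and $j\in\Z$ we have
\begin{equation}\label{eq:key}
\nabla\bigl(t^{-j}\varphi(x)\bigr)=c_j\,t^{-j}\varphi(x)+\gamma(t^{-j})\,\frac{\varphi(u)}{u}\,\varphi(\nabla x).
\end{equation}
Both $\varphi(u)/u$ and $\nabla(R)$ lie in $tR$. Hence $\nabla$ preserves each $t^{-j}M_\sigma$, and
\begin{equation}\label{eq:scalar}
\text{$\nabla$ acts on $t^{-j}M_\sigma/t^{1-j}M_\sigma$ by a scalar in $\cO$ which is congruent to $j$ mod $\varpi$.}
\end{equation}

The next lemma is well known; we include the proof to keep track of the labels.

\begin{lemma}\label{lem:div}
The determinant of $\varphi:N_\sigma\to N_{\sigma^+}$ lies in $t^{\sum_ih_{\sigma,i}}R^\times$. There is a basis $m_1,\dots,m_n$ of $M_\sigma\otimes_RE[\![t]\!]$ such that the $t^{-h_{\sigma,i}}m_i$ form a basis of $N_{\sigma^+}\otimes_RE[\![t]\!]$.
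\end{lemma}

\begin{proof}
The determinant divides a power of the prime element $t$, so it lies in $t^aR^\times$ for some $a$. By averaging over $\Delta$, the $i$-th step of the filtration on $(N_\sigma/uN_\sigma)[1/p]$ is the image of $\{x\in N_\sigma[1/p]:\varphi(x)\in t^iN_{\sigma^+}[1/p]\}$. Since $\varphi(u)\in tR$, we have:
\begin{equation}\label{eq:unit}
\text{if $g\in R[1/p]$ is nonzero mod $u$, then $\varphi(g)$ is nonzero mod $t$.}
\end{equation}
In rank one this shows that the filtration jumps at $a$. Applying this to $\det\rho$ gives $a=\sum_ih_{\sigma,i}$ in general.

Now lift a basis of $(N_\sigma/uN_\sigma)[1/p]$ adapted to the filtration to elements $x_i\in N_\sigma[1/p]$ such that $m_i=\varphi(x_i)$ lies in $t^{h_{\sigma,i}}N_{\sigma^+}[1/p]$. By \eqref{eq:unit}, applied to the determinant of the $x_i$, the $m_i$ form a basis of $M_\sigma\otimes_RE[\![t]\!]$. The elements $t^{-h_{\sigma,i}}m_i$ lie in $N_{\sigma^+}\otimes_RE[\![t]\!]$, and their determinant is a unit by the value of $a$.
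\end{proof}

Write $\Nbar_\sigma=N_\sigma/\varpi N_\sigma$, and let $\Mbar_\sigma\subset\Nbar_{\sigma^+}$ be the $\F[\![t]\!]$-span of $\varphi(\Nbar_\sigma)$.

\begin{defn}
For $b\in\Z$, let $z_\sigma(b)$ be the algebraic multiplicity of $0$ as an eigenvalue of $\nabla$ on the finite-dimensional $\F$-vector space
\[
\overline{C}_\sigma(b)=(t^b\Nbar_{\sigma^+}+\Mbar_\sigma)/\Mbar_\sigma .
\]
\end{defn}

\begin{prop}\label{prop:upper}
We have $z_\sigma(b)\leq\Phi_{h_\sigma}(b)$ for all $b$, with equality if $b\leq0$.
\end{prop}

\begin{proof}
The module $C=(t^bN_{\sigma^+}+M_\sigma)/M_\sigma$ is finitely generated over $\cO$. It is contained in the torsion-free $\cO$-module $M_\sigma[1/t]/M_\sigma$, so it is free. By Lemma \ref{lem:div}, $C[1/p]$ has the $E$-basis
\[
t^{-j}m_i\qquad(1\leq i\leq n,\ 1\leq j\leq h_{\sigma,i}-b).
\]
By \eqref{eq:scalar}, $\nabla$ is triangular in this basis, and the diagonal entry at $t^{-j}m_i$ is congruent to $j$ mod $\varpi$. Reducing the characteristic polynomial, we see that $0$ has multiplicity $\Phi_{h_\sigma}(b)$ on $C/\varpi C$. The natural map $C/\varpi C\to\overline{C}_\sigma(b)$ is surjective and commutes with $\nabla$. If $b\leq0$, then $C=t^bN_{\sigma^+}/M_\sigma$ and the map is bijective.
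\end{proof}

\subsection{\'Etale $(\varphi,\Gamma)$-modules mod $p$}

For a representation $\rhobar$ of $G_K$ over $\F$, put $\cD(\rhobar)=D(\rhobar^\vee)^\Delta$. This is an exact functor. The module $\cD(\rhobar)$ is a sum of $\F(\!(t)\!)$-vector spaces $\cD(\rhobar)_\sigma$, and it carries the operators $\varphi$ and $\nabla=(\gamma-1)/t$. Note that $u=t$ and $\varphi(t)=t^p$ in characteristic $p$.

Now let $\rhobar$ be the reduction of the representation $\rho$ of \S\ref{sec:nabla}, so that $\cD=\cD(\rhobar)$ equals $\Nbar[1/t]$. We use the notation of \S\ref{sec:types}, with $\F$ large enough to contain the values of all $\chi_s$ and all $\kappa\in\cJ_A$. Order the set $\Lambda=\{1,\dots,\ell\}\times\Q$ lexicographically. Adding an integer to an element of $\Lambda$, or multiplying it by $p$, means doing so in the second coordinate. Both operations preserve the order.

\begin{lemma}\label{lem:val}
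There are functions $\val:\cD_\sigma\setminus\{0\}\to\Lambda$, extended by $\val(0)=\infty$, and elements $x_\kappa\in\Lambda$ for $\kappa\in\cJ_A$, with the following properties.
\begin{enumerate}
\item $\val(y+y')\geq\min(\val y,\val y')$, and $\val(gy)=\val(y)+\ord_t(g)$ for $g\in\F(\!(t)\!)^\times$.
\item $\val(\varphi(y))=p\val(y)$ and $\val(\nabla y)\geq\val(y)$.
\item The set $\val(\cD_\sigma\setminus\{0\})$ is the disjoint union of the $n$ sets $x_\kappa+\Z$ with $\kappa\mid\sigma$.
\item There is a system of exponents $(a_\kappa)$ for $\rhobar$ such that $px_\kappa=x_{\kappa^+}+a_\kappa$ for all $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct a $\Q$-valued function $\val_s$ with these properties on $\cD(\Ind\chi_s)$. Write $\theta_s=\prod_\kappa\kappa^{a_\kappa}$, where $\kappa$ runs over $\cJ_{k_s}$ and $a_\kappa\geq0$. A product of Lubin--Tate characters and an unramified character gives a crystalline lift of $\chi_s$ with Hodge--Tate weights $(a_\kappa)$; see \cite[\S5.1]{GHS}. Apply \S\ref{sec:nabla} to this lift, over the field $K_s$. We find that each $\cD(\Ind\chi_s)_\sigma$ has a basis $(e_\kappa)$, indexed by the $\kappa\in\cJ_{k_s}$ above $\sigma$, such that
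\[
\varphi(e_\kappa)\in t^{a_\kappa}\F[\![t]\!]^\times e_{\kappa^+}
\quad\text{and}\quad
\text{$\nabla$ preserves every $t^j\F[\![t]\!]e_\kappa$.}
\]
Put $d=[k_s:\F_p]$, and define rational numbers $x_\kappa$ by
\[
(p^d-1)\,x_{\kappa^+}=\sum_{j=0}^{d-1}p^ja_{\kappa^{p^j}} .
\]
They satisfy (4). The function $\val_s(\sum g_\kappa e_\kappa)=\min_\kappa(x_\kappa+\ord_tg_\kappa)$ then satisfies (1) and (2).

For (3), note that $\theta_s=\kappa^{(p^d-1)x_{\kappa^+}}$ for every $\kappa$. Two embeddings with the same restriction to $k$ have the form $\kappa^+$ and $(\kappa\circ g)^+$ with $g\in\Gal(k_s/k)$. If the corresponding numbers $x$ are congruent mod $\Z$, then $\theta_s=\theta_s\circ g$. As $\theta_s$ is primitive, this forces $g=1$.

By exactness, after renumbering the factors, there is a filtration $\cD=\cD^1\supset\dots\supset\cD^{\ell+1}=0$, stable under $\varphi$ and $\nabla$, with $\cD^s/\cD^{s+1}=\cD(\Ind\chi_s)$. For $y\in\cD^s_\sigma\setminus\cD^{s+1}_\sigma$ put $\val(y)=(s,\val_s(y\bmod\cD^{s+1}))$. For $\kappa\in\cJ_{k_s}$ replace $x_\kappa$ by $(s,x_\kappa)$. All four properties are inherited from the graded pieces.
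\end{proof}

Suppose that $n$ nonzero elements $y_\kappa$ of $\cD_\sigma$ have values in the $n$ different classes of (3). The nonzero terms of any sum $\sum g_\kappa y_\kappa$ then have distinct values, so (1) gives
\begin{equation}\label{eq:min}
\val\Bigl(\sum_\kappa g_\kappa y_\kappa\Bigr)=\min_\kappa\bigl(\val(y_\kappa)+\ord_tg_\kappa\bigr).
\end{equation}
In particular the $y_\kappa$ form a basis of $\cD_\sigma$.

\begin{prop}\label{prop:lower}
There is a system of exponents $\nu$ for $\rhobar$ such that $\Phi_{\nu_\sigma}(b)\leq z_\sigma(b)$ for all $\sigma$ and $b$, with equality if $b\leq0$.
\end{prop}

\begin{proof}
\emph{Step 1: the exponents.} The lattice $\Nbar_\sigma$ is commensurable with the span of any basis as in \eqref{eq:min}. So for each $\kappa\mid\sigma$ the set $\val(\Nbar_\sigma)\cap(x_\kappa+\Z)$ has a least element $x_\kappa+n_\kappa$. Choose $y_\kappa\in\Nbar_\sigma$ with this value. These elements generate $\Nbar_\sigma$. Indeed, otherwise $\Nbar_\sigma$ would contain a nonzero sum $\sum g_\kappa y_\kappa$ with all $g_\kappa\in t^{-1}\F[t^{-1}]$, and \eqref{eq:min} would contradict minimality.

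Hence the elements $m_\kappa=\varphi(y_\kappa)$ with $\kappa\mid\sigma$ form a basis of $\Mbar_\sigma$. By (2) and (4) of Lemma \ref{lem:val},
\[
\val(m_\kappa)=\val(y_{\kappa^+})+\nu_\kappa,\qquad\text{where }\nu_\kappa=a_\kappa+pn_\kappa-n_{\kappa^+}.
\]
In particular \eqref{eq:min} holds for the basis $(m_\kappa)$ of $\cD_{\sigma^+}$. Since
\[
\prod_\kappa\kappa^{n_{\kappa^+}}=\prod_\kappa(\kappa^+)^{pn_{\kappa^+}}=\prod_\kappa\kappa^{pn_\kappa},
\]
the family $\nu$ is a system of exponents.

\emph{Step 2: leading terms give eigenvalues.} The space $\cD_{\sigma^+}/\Mbar_\sigma$ has the $\F$-basis $t^{-j}m_\kappa$, where $\kappa\mid\sigma$ and $j\geq1$. These vectors have distinct values. The \emph{leading term} of a nonzero element of this space is the basis vector of least value that occurs in it. Modulo $\varpi$, formula \eqref{eq:key} reads
\[
\nabla(t^{-j}m_\kappa)=c_jt^{-j}m_\kappa+\gamma(t^{-j})\,t^{p-1}\varphi(\nabla y_\kappa).
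\]
Here $c_j\equiv j\bmod t$, and $\val(\varphi(\nabla y_\kappa))\geq\val(m_\kappa)$ by Lemma \ref{lem:val}(2). So $(\nabla-j)(t^{-j}m_\kappa)$ involves only basis vectors of greater value than $t^{-j}m_\kappa$.

Choose a basis of $\overline{C}_\sigma(b)$ in echelon form, that is, with distinct leading terms. Since $\overline{C}_\sigma(b)$ is stable under $\nabla$, the matrix of $\nabla$ in this basis is triangular, and a leading term $t^{-j}m_\kappa$ contributes the diagonal entry $j$. Thus $z_\sigma(b)$ is the number of vectors $t^{-j}m_\kappa$ with $p\mid j$ that occur as leading terms in $\overline{C}_\sigma(b)$.

\emph{Step 3: the leading terms.} Suppose that $1\leq j\leq\nu_\kappa-b$. Then $t^{\nu_\kappa-j}y_{\kappa^+}$ lies in $t^b\Nbar_{\sigma^+}$ and has value $\val(m_\kappa)-j$, so its class has leading term $t^{-j}m_\kappa$. This proves the inequality.

If $b\leq0$, there are no other leading terms. Indeed $\Mbar_\sigma\subset t^b\Nbar_{\sigma^+}$, so a linear combination of the basis vectors whose class lies in $\overline{C}_\sigma(b)$ itself lies in $t^b\Nbar_{\sigma^+}$. If its leading term is $t^{-j}m_\kappa$, then $\val(m_\kappa)-j\geq\val(y_{\kappa^+})+b$ by the minimality of $n_{\kappa^+}$. That is, $j\leq\nu_\kappa-b$.
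\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We may assume that $\rho$ takes values in $\GL_n(\cO)$. Twisting by the cyclotomic character adds $1$ to every Hodge--Tate weight and to every exponent, so we may also assume that the weights are nonnegative. Propositions \ref{prop:upper} and \ref{prop:lower} give a system of exponents $\nu$ with
\[
\Phi_{\nu_\sigma}(b)\leq z_\sigma(b)\leq\Phi_{h_\sigma}(b),
\]
and both inequalities are equalities for $b\leq0$. Lemma \ref{lem:count} gives $\nu_\sigma\uparrow h_\sigma$.
\end{proof}

\subsection{Genericity conditions}\label{sec:gen}

\begin{lemma}\label{lem:deep}
Let $\rhobar$ be $m$-generic with $m\geq n$, and let $(\lambda_\sigma)_{\sigma\in\cJ}$ be restricted weights. If $\rhobar$ has a system of exponents $\nu$ with $\nu_\sigma\uparrow\lambda_\sigma+\eta$ for all $\sigma$, then every $\lambda_\sigma$ is $(m-n+1)$-deep.
\end{lemma}

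\begin{proof}
Fix $\sigma$. In Definition \ref{defn:generic}, take $d$ divisible by every $[k_s:\F_p]$, and take $\omega_d$ attached to an embedding which extends $\sigma$. The characters in $\rhobar^{\semis}|_{I_K}$ are the $q$-power conjugates of the $\chi_s|_{I_K}$. By Definition \ref{defn:exp} they are the $n$ characters
\[
\omega_d^{\sum_{j=0}^{d-1}p^j\nu_{\kappa^{p^j}}}\qquad(\kappa\mid\sigma).
\]
Let $\kappa\neq\iota$ lie above $\sigma$, and put $\delta_j=\nu_{\kappa^{p^j}}-\nu_{\iota^{p^j}}$. By \eqref{eq:up} we have $|\delta_j|\leq(n-1)p$. Computing the ratio of the two corresponding characters from Definition \ref{defn:generic} as well, we find integers $b_j$ and $e$ with
\[
\sum_{j=0}^{d-1}(\delta_j-b_j)p^j=e(p^d-1),\qquad m<|b_j|<p-m .
\]
Then $|e|\leq(np-m-1)/(p-1)<n$, and $\delta_0\equiv b_0-e\bmod p$. So $\nu_\kappa-\nu_\iota$ has distance greater than $m-n+1$ from $p\Z$. By \eqref{eq:up}, the same holds for the difference of any two entries of $\lambda_\sigma+\eta$.
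\end{proof}

\section{Main results}\label{sec:main}

In \S\ref{sec:comb} we pass from the conclusion of Theorem \ref{thm:local} to Herzig's set. In \S\ref{sec:global} we apply this to automorphic forms.

\subsection{Weights and Deligne--Lusztig representations}\label{sec:comb}

Throughout this subsection $p\geq2n-2$. Our goal is the following statement.

\begin{prop}\label{prop:herzig}
Let $(\lambda_\sigma)_{\sigma\in\cJ}$ be restricted and $(n-1)$-deep. If $\rhobar$ has a system of exponents $\nu$ with $\nu_\sigma\uparrow\lambda_\sigma+\eta$ for all $\sigma$, then $F(\lambda)\in W^?(\rhobar^{\semis})$.
\end{prop}

For a restricted weight $\mu$, the injective hull of $L(\mu)$ over the first Frobenius kernel of $\SL_n$ extends to an algebraic representation $Q(\mu)\supset L(\mu)$ of $\SL_n$ \cite[II.11.11]{RAGS}. We extend $Q(\mu)$ to $\GL_n$ by letting the centre act as it does on $L(\mu)$. A superscript $(j)$ denotes the $j$-th Frobenius twist. We use two classical facts.

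\begin{thm}\label{thm:proj}
\begin{enumerate}
\item \textup{(Ye \cite{Ye}, Doty--Sullivan \cite{DS}; see \cite{Sob} for this formulation.)} We have
\[
\ch Q(\mu)=\ch L((p-1)\eta)\cdot\sum_{x\in\Z^n}d_\mu(x)e^x ,
\]
where $d_\mu$ is nonnegative and $S_n$-invariant, and $d_\mu(x)>0$ for every dominant $x$ with $x\uparrow w_0(\mu-(p-1)\eta)$.
\item \textup{(Chastkofsky \cite{Cha}, Jantzen \cite{Jan}; see \cite[Chapter 10]{Hum}.)} Let $\mu_0,\dots,\mu_{f-1}$ be restricted and put $\mu=\sum_jp^j\mu_j$. Then $\bigotimes_jQ(\mu_j)^{(j)}$ is projective over $\SL_n(\F_q)$. For each $q$-restricted weight $\xi$ of $\SL_n$, the projective cover of $L(\xi)$ is a summand of it with multiplicity
\[
\sum_\zeta\,[L(\xi)\otimes L(\zeta):L(\mu+q\zeta)]_{\SL_n},
\]
where $\zeta$ runs over the dominant weights of $\SL_n$.
\end{enumerate}
\end{thm}

The next lemma is a standard use of the translation principle; compare \cite{Jan} and \cite[\S2]{LLLM}.

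\begin{lemma}\label{lem:indec}
If $\mu_0$ is $(n-1)$-deep, then $\bigotimes_jQ(\mu_j)^{(j)}$ is indecomposable over $\SL_n(\F_q)$.
\end{lemma}

\begin{proof}
All weights in this proof are weights of $\SL_n$. The terms with $\zeta=0$ contribute exactly one summand. So we suppose that $L(\mu+q\zeta)$ occurs in $L(\xi)\otimes L(\zeta)$, and show that $\zeta=0$. Pairing $\mu+q\zeta\leq\xi+\zeta$ with the highest coroot gives $(q-1)\|\zeta\|\leq\|\xi\|\leq(n-1)(q-1)$. Hence every weight $\eps$ of $L(\zeta)$ has $\|\eps\|\leq n-1$.

Write $\xi=\xi_0+p\xi'$ with $\xi_0$ restricted. By Steinberg's tensor product theorem, $L(\mu+q\zeta)$ occurs in $L(\beta)\otimes L(\xi')^{(1)}$ for some composition factor $L(\beta)$ of $L(\xi_0)\otimes L(\zeta)$, and $\beta\equiv\mu_0\bmod p$. In particular $\beta$ is $(n-1)$-deep.

We claim that $\beta$ is restricted. By the linkage principle \cite[II.6.17]{RAGS} we can write $\ch L(\xi_0)=\sum_wa_w\chi(w\cdot\xi_0)$. Here $\chi$ is the Weyl character, and $w$ runs over the affine Weyl group with its $p$-dilated dot action. Brauer's formula \cite[II.5.8]{RAGS} gives
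\[
\ch\bigl(L(\xi_0)\otimes L(\zeta)\bigr)=\sum_\eps\sum_wa_w\,\chi(w\cdot(\xi_0+\eps)),
\]
where $\eps$ runs over the weights of $L(\zeta)$ with multiplicity. Choose $\eps$ such that $\ch L(\beta)$ occurs in the inner sum. Then $\xi_0+\eps$ is linked to $\beta$, so it is $(n-1)$-deep, and therefore lies in the same open alcove as $\xi_0$. By the translation principle \cite[II.7.17]{RAGS}, the inner sum equals $\ch L(\xi_0+\eps)$. So $\beta=\xi_0+\eps$ lies in the alcove of $\xi_0$, which proves the claim.

It follows that $\beta=\mu_0$. Then $\mu+q\zeta=\mu_0+p\xi'$ is $q$-restricted, so $\zeta=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:herzig}]
Put $\mu_\sigma=w_0(\lambda_\sigma+\eta)+(p-1)\eta$. These weights are restricted and $(n-1)$-deep, so $F(\mu)$ is regular, and $\cR(F(\mu))=F(\lambda)$. We must show that $F(\mu)$ occurs in $\overline{V}(\rhobar)$.

Let $Q=\bigotimes_\sigma Q(\mu_\sigma)\circ\sigma$. By Theorem \ref{thm:proj}(2) and Lemma \ref{lem:indec}, it is projective and indecomposable over $\SL_n(k)$. The same then holds over $\GL_n(k)$, since the index is prime to $p$. As $Q$ contains $F(\mu)$, it is the injective hull of $F(\mu)$, and hence also its projective cover.

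The module $\bigotimes_\sigma L((p-1)\eta)\circ\sigma$ is the reduction of the Steinberg representation of $\GL_n(k)$. Its character $\St$ is real and vanishes off the semisimple elements. By Theorem \ref{thm:proj}(1), the Brauer character of $Q$ is $\St\cdot\psi$, where $\psi$ is the virtual Brauer character defined by the functions $d_{\mu_\sigma}$. We extend $\psi$ by zero to $\GL_n(k)$. For $a\in A^\times$ the matrix $\sigma(a)$ has eigenvalues $(\kappa(a))_{\kappa\mid\sigma}$, so
\[
\psi|_{A^\times}=\sum_{x\in\Z^{\cJ_A}}\Bigl(\prod_\sigma d_{\mu_\sigma}(x_\sigma)\Bigr)\prod_\kappa[\kappa]^{x_\kappa}.
\]
By \cite[Proposition 7.3]{DL} we have $\St\cdot V(\rhobar)=\Ind_{A^\times}^{\GL_n(k)}[\theta]$. Brauer reciprocity and Frobenius reciprocity now give
\[
[\overline{V}(\rhobar):F(\mu)]=\langle\St\cdot\psi,V(\rhobar)\rangle=\langle\psi|_{A^\times},[\theta]\rangle_{A^\times}\geq\prod_\sigma d_{\mu_\sigma}(\nu_\sigma).
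\]
The last product is positive by Theorem \ref{thm:proj}(1), because $w_0(\mu_\sigma-(p-1)\eta)=\lambda_\sigma+\eta$.
\end{proof}

\subsection{Weight elimination}\label{sec:global}

We recall the global setting of \cite[\S4.2]{LLL} and \cite[\S7.1]{EGH}. The group $G_{/F^+}$ is an outer form of $\GL_n$ which splits over $F$ and is compact at infinity. The places $\tilde v$ identify $G(F^+\otimes\Q_p)$ with $\prod_{v\mid p}\GL_n(F_{\tilde v})$. Let $U=U^pU_p\subset G(\mathbb{A}_{F^+}^\infty)$ be a compact open subgroup with $U_p=\prod_{v\mid p}\GL_n(\cO_{F_{\tilde v}})$. For an $\cO[U_p]$-module $W$, put
\[
S(U,W)=\{\phi:G(F^+)\backslash G(\mathbb{A}_{F^+}^\infty)\to W\ \mid\ \phi(gg')=(g'_p)^{-1}\phi(g)\text{ for all }g'\in U\}.
\]
The usual Hecke operators $T_w^{(j)}$ act on this module for all but finitely many places $w$ of $F$ that are split over $F^+$. An irreducible representation $\rbar$ determines a maximal ideal $\mathfrak m$ of the abstract Hecke algebra, by requiring that the identity
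\begin{equation}\label{eq:hecke}
\det\bigl(1-\rbar^\vee(\mathrm{Frob}_w)Y\bigr)=\sum_{j=0}^n(-1)^j(\mathrm{N}w)^{j(j-1)/2}\,T_w^{(j)}Y^j
\end{equation}
hold modulo $\mathfrak m$, where $\mathrm{Frob}_w$ is a geometric Frobenius. We say that $\rbar$ is \emph{modular of weight} $V=\bigotimes_{v\mid p}V_v$ if $S(U,V)_{\mathfrak m}\neq0$ for some $U$. (In \cite{LLL} the level may be infinite at finitely many places, which amounts to taking a union of these spaces.)

The following theorem is the work of many authors.

\begin{thm}[see {\cite[Theorem 7.2.1]{EGH}}]\label{thm:gal}
Let $W$ be a $U_p$-stable $\cO$-lattice in the irreducible algebraic representation with highest weights $(\lambda_{v,\sigma})$, where $v\mid p$ and $\sigma:F_{\tilde v}\to E$. For every Hecke eigenvector in $S(U,W)\otimes_\cO\Qpbar$ there is a continuous representation $r:G_F\to\GL_n(\Qpbar)$ such that:
\begin{enumerate}
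\item the identity \eqref{eq:hecke} holds with $r$ in place of $\rbar$ and the eigenvalues in place of the $T_w^{(j)}$;
\item for $v\mid p$, the representation $r|_{G_{F_{\tilde v}}}$ is crystalline with Hodge--Tate weights $(\lambda_{v,\sigma}+\eta)_\sigma$.
\end{enumerate}
\end{thm}

Here $r$ is the dual of the representation called $r_\pi$ in \cite{EGH}, and the weights are given in our sign convention.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $V_v=F(\lambda_v)$, and choose $U$ with $S(U,V)_{\mathfrak m}\neq0$. After shrinking $U^p$, and discarding finitely many Hecke operators, we may assume that the finite groups $g^{-1}G(F^+)g\cap U$ have order prime to $p$. Then the functor $S(U,-)_{\mathfrak m}$ is exact.

Take $W$ as in Theorem \ref{thm:gal}. Since $V$ is a subquotient of $W/\varpi W$, the finite free $\cO$-module $S(U,W)_{\mathfrak m}$ is nonzero. So $S(U,W)_{\mathfrak m}\otimes_\cO\Qpbar$ contains a Hecke eigenvector. By the Chebotarev and Brauer--Nesbitt theorems, the associated representation $r$ is a lift of $\rbar$.

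Now let $\rhobar_v$ be $(2n-2)$-generic, so that $p>4n-4$. By Theorem \ref{thm:local}, applied to $r|_{G_{F_{\tilde v}}}$, the representation $\rhobar_v$ has a system of exponents $\nu$ with $\nu_\sigma\uparrow\lambda_{v,\sigma}+\eta$ for all $\sigma$. By Lemma \ref{lem:deep}, with $m=2n-2\geq n$, every $\lambda_{v,\sigma}$ is $(n-1)$-deep. Proposition \ref{prop:herzig} then gives $V_v\in W^?(\rhobar_v^{\semis})$.
\end{proof}

\end{document}
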